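\documentclass[12pt,twoside]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{cite}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short proof of the sharp second Picard obstruction for the
two-dimensional inviscid primitive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the two-dimensional inviscid primitive equations on a
rectangular torus, near a uniformly stratified fluid at rest. Luo and Du showed
that the polarized second Picard operator loses at least one derivative in every
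Sobolev space \(H^s\), and exactly one when \(s\ge2\). We give a short,
self-contained proof of this theorem. The lower bound comes from an explicit
identity for a travelling wave in a motionless temperature layering, and needs
neither phase functions nor interaction coefficients. The upper bound comes from
one application of the Cauchy--Schwarz inequality. It has no endpoint case and
holds for every \(s>\frac32\). We also show that this range is optimal for a
bound proportional to time.

\medskip
\noindent\textbf{AMS (2020) subject classification:} 35Q86, 35B30, 35B34, 76B55, 76B70.
\end{abstract}

\section{Introduction}

The primitive equations describe thin layers of stratified fluid, such as the
ocean and the atmosphere, under the assumption of hydrostatic balance. Their
mathematical study goes back to Lions, Temam, and Wang \cite{LTW}. With viscosity
and thermal diffusion, strong solutions are global even in three dimensions, by
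a theorem of Cao and Titi \cite{CT}.

The inviscid problem is more delicate, because the vertical velocity is one
horizontal derivative rougher than the horizontal velocity. For a homogeneous
fluid, Brenier \cite{Brenier} and Masmoudi and Wong \cite{MW} solved the Cauchy
problem locally for convex velocity profiles. Near unstable shear flows, Renardy
\cite{Renardy} and Han-Kwan and Nguyen \cite{HKN} found ill-posedness in Sobolev
spaces. Bianchini, Coti Zelati, and Ertzbischoff \cite{BCE} showed that this can
also happen under stable stratification.

Near a stratified fluid at rest there are no growing modes, and one might hope
that wave oscillations restore the missing derivative. A standard test is to
estimate the quadratic term of the Picard expansion, as in the work of Molinet,
Saut, and Tzvetkov \cite{MST} and of Bejenaru and Tao \cite{BT}. Luo and Du
\cite{LD} recently carried out this test on the torus and found that no part of
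the derivative is restored. The purpose of this paper is to simplify the proof
of their result.

For \(L_x,L_z>0\), write \(\mathbb T_x:=\mathbb R/(L_x\mathbb Z)\),
\(\mathbb T_z:=\mathbb R/(L_z\mathbb Z)\), and
\(\Omega:=\mathbb T_x\times\mathbb T_z\). Real periodic perturbations of the rest
state with vertical temperature gradient \(\gamma\) obey
\begin{equation}
\label{eq:PE}
\left\{
\begin{aligned}
 &\partial_tv+v\partial_xv+w\partial_zv+\partial_xp=0,\\
 &\partial_zp=g\beta\theta,\\
 &\partial_t\theta+v\partial_x\theta+w\partial_z\theta+\gamma w=0,\\
 &\partial_xv+\partial_zw=0.
\end{aligned}
\right.
\end{equation}
The unknowns are the velocity \((v,w)\) and the perturbations \(\theta\) and
\(p\) of temperature and pressure. The constants \(g,\beta,\gamma\) are positive,
and \(N:=\sqrt{g\beta\gamma}\) is the buoyancy frequency.

Let \(\mathcal B_t\) be the polarized second Picard operator of \eqref{eq:PE},
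and let \(X^s\) be the space of real \(H^s\) pairs \((v,\theta)\) with zero
vertical means. The main theorem of Luo and Du \cite[Theorem~2.1]{LD} has two
parts. If \(t\ne0\) and \(0\le\delta<1\), then \(\mathcal B_t\) is unbounded from
\(X^s\times X^s\) to \(X^{s-\delta}\) for every real \(s\), with an explicit rate.
If \(s\ge2\), then it is bounded into \(X^{s-1}\), with norm \(O(|t|)\). We prove
both parts and extend the second to \(s>\frac32\) (Theorem~\ref{thm:main}). The
\(O(|t|)\) bound fails for \(s\le\frac32\) (Theorem~\ref{thm:range}). The other
main results of \cite{LD}, on the classification of resonances, transparent
supports, and averaging, are neither used nor reproved here.

The lower bound in \cite{LD} is obtained by splitting the solution into two wave
branches and computing the polarized coefficients and phases of their
interactions. A resonant triad is then inserted into the Fourier--Duhamel
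formula, and its output is separated from those of the conjugate modes. We
instead take as the first input a temperature profile with \emph{zero velocity}.
It is stationary and advects nothing, so only one of the four transport products
in the polarized nonlinearity survives. The second input is a wave with an
arbitrary profile \(\varphi(x+c_0t)\) in the first vertical mode. The part of the
forcing in that mode travels at the same speed, and its Duhamel integral is
exactly
\[
 -\frac{t}{2\sqrt\gamma}\,\varphi'(x+c_0t).
\]
The lost derivative can be read off from this formula.

The upper bound in \cite{LD} uses the algebra property of \(H^{s-1}\) when
\(s>2\), and a separate argument with mixed norms and Sobolev embeddings when
\(s=2\). We observe that the symbol of the transport term is a determinant
divided by a vertical frequency. The reciprocal of that frequency is square
summable, so Cauchy--Schwarz leaves only a one-dimensional sum. This treats all
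\(s>\frac32\) at once.

Several ingredients have earlier sources. Our complex unknown is one of the two
wave variables of \cite{LD}. In Fourier terms, the resonance behind our identity
is the mixed-branch triad of \cite[Corollary~4.2]{LD}, from which Luo and Du
derive a second lower bound by the method described above. Physically, it is the
interaction of an internal wave with a layering of twice its vertical wavenumber.
This interaction was studied by Phillips \cite{Phillips} and is akin to the
elastic scattering of McComas and Bretherton \cite{MB}. Expansion in vertical
modes is classical; see Desjardins, Lannes, and Saut \cite{DLS} for a rigorous
account. The Cauchy--Schwarz method for weighted convolutions is also standard
\cite[Lemma~3.9]{Tao}. Our contribution is the choice of inputs that makes the
response explicit in physical space, together with the single estimate that
covers the whole range of \(s\). No result from these works is needed in the
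proofs.

Section~\ref{sec:prelim} fixes the notation, solves the linear equation, and
states the theorems. The identity and the bilinear estimate are proved in
Section~\ref{sec:interactions}. Section~\ref{sec:proofs} deduces the theorems and
recovers the anisotropic and dyadic bounds of \cite{LD}.

\section{Preliminaries and main results}
\label{sec:prelim}

\subsection{Preliminaries}

Put \(\kappa_x:=2\pi/L_x\) and \(\kappa_z:=2\pi/L_z\). For
\(k=(n,m)\in\mathbb Z^2\), let \(\xi_k:=(\kappa_xn,\kappa_zm)\), and let
\(\langle\xi\rangle:=(1+|\xi|^2)^{1/2}\). Our conventions are
\[
 f=\sum_{k\in\mathbb Z^2}\widehat f(k)e^{i\xi_k\cdot(x,z)}
  =\sum_{m\in\mathbb Z}(\Pi_mf)(x)\,e^{im\kappa_zz},
 \qquad
 \|f\|_{H^s}^2:=L_xL_z\sum_{k\in\mathbb Z^2}
 \langle\xi_k\rangle^{2s}|\widehat f(k)|^2 .
\]
Thus \(\Pi_mf\) is the \(m\)-th vertical mode, and \(\bar f:=\Pi_0f\) is the
vertical mean. Let \(\mathcal Pf:=f-\bar f\). When \(\bar f=0\), the operator
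\(\partial_z^{-1}\) divides the \(m\)-th mode by \(im\kappa_z\). Constants,
including those implicit in \(\lesssim\) and \(\simeq\), depend only on
\(L_x,L_z,g,\beta,\gamma\) and the Sobolev indices.

For \(s\in\mathbb R\), define
\[
 X^s:=\{U=(v,\theta)\in H^s(\Omega;\mathbb R)^2:\bar v=\bar\theta=0\},
 \qquad
 \|U\|_{X^s}^2:=\gamma\|v\|_{H^s}^2+g\beta\|\theta\|_{H^s}^2 .
\]
The space \(X^\infty:=\bigcap_sX^s\) is dense in each \(X^s\), by Fourier
truncation. For smooth \(f,h\) with zero vertical mean, and for
\(U=(v,\theta)\) and \(U_j=(v_j,\theta_j)\) in \(X^\infty\), set
\begin{align*}
 b(f,h)&:=(\partial_z^{-1}\partial_xf)\,\partial_zh-f\,\partial_xh,\\
 \mathcal LU&:=\bigl(-g\beta\,\partial_z^{-1}\partial_x\theta,\
                    \gamma\,\partial_z^{-1}\partial_xv\bigr),\\
 \mathcal N_2(U_1,U_2)&:=\bigl(\mathcal Pb(v_1,v_2),\ \mathcal Pb(v_1,\theta_2)\bigr).
\end{align*}
After a Galilean change of frame and the elimination of \(w\) and \(p\), system
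\eqref{eq:PE} reads
\[
 \partial_tU=\mathcal LU+\mathcal N_2(U,U)
 +\gamma^{-1}\bigl(\partial_x\overline{v\theta}\bigr)\partial_zU;
\]
see \cite[Section~2.1]{LD}. This equation serves only to motivate the definition
of \(\mathcal B_t\) below.

We encode a real pair \(U=(v,\theta)\) by the single complex function
\[
 Z[U]:=\sqrt\gamma\,v+i\sqrt{g\beta}\,\theta .
\]
The map \(Z\) is a real-linear bijection from \(X^\infty\) onto the smooth complex
functions with zero vertical mean. The definitions give
\begin{equation}
\label{eq:Z}
 Z[\mathcal LU]=iN\partial_z^{-1}\partial_xZ[U],
 \qquad
 Z[\mathcal N_2(U_1,U_2)]=\mathcal Pb(v_1,Z[U_2]).
\end{equation}
In this variable, the linear flow translates each vertical mode.

\begin{lemma}
\label{lem:linear}
Let \(c_0:=N/\kappa_z\). For \(U\in X^\infty\), \(t\in\mathbb R\), and \(m\ne0\),
\begin{equation}
\label{eq:translation}
 \bigl(\Pi_mZ[e^{t\mathcal L}U]\bigr)(x)=\bigl(\Pi_mZ[U]\bigr)(x+c_0t/m).
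\end{equation}
Moreover, \(\|e^{t\mathcal L}U\|_{X^s}=\|U\|_{X^s}=\|Z[U]\|_{H^s}\) for every
\(s\in\mathbb R\).
\end{lemma}

\begin{proof}
On the \(m\)-th vertical mode, \(iN\partial_z^{-1}\partial_x\) acts as
\((c_0/m)\partial_x\). This gives \eqref{eq:translation}. Since \(v\) and
\(\theta\) are real, the parallelogram law gives
\[
 |\widehat{Z[U]}(k)|^2+|\widehat{Z[U]}(-k)|^2
 =2\gamma|\widehat v(k)|^2+2g\beta|\widehat\theta(k)|^2 .
\]
Summing against the even weight \(\langle\xi_k\rangle^{2s}\) shows that
\(\|Z[U]\|_{H^s}=\|U\|_{X^s}\). Finally, translations do not change the moduli of
Fourier coefficients.
\end{proof}

\subsection{Main results}

The polarized second Picard operator acts on \(H_1,H_2\in X^\infty\) by
\begin{equation}
\label{eq:B}
 \mathcal B_t(H_1,H_2):=\int_0^te^{(t-\tau)\mathcal L}
 \Bigl[\mathcal N_2\bigl(e^{\tau\mathcal L}H_1,e^{\tau\mathcal L}H_2\bigr)
      +\mathcal N_2\bigl(e^{\tau\mathcal L}H_2,e^{\tau\mathcal L}H_1\bigr)\Bigr]
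 \,\mathrm d\tau .
\end{equation}
The following statement contains \cite[Theorem~2.1]{LD}, where part (ii) is
proved for \(s\ge2\).

\begin{theorem}[Sharp second Picard obstruction]
\label{thm:main}
The operator \eqref{eq:B} has the following properties.
\begin{enumerate}[(i)]
\item Given \(s\in\mathbb R\) and \(0\le\delta<1\), one can find real
trigonometric polynomials \(H\) and \(G_M\), \(M\ge2\), in \(X^\infty\) such that
\(\|H\|_{X^s}\le C\), \(\|G_M\|_{X^s}=1\), and
\begin{equation}
\label{eq:lower}
 \|\mathcal B_t(H,G_M)\|_{X^{s-\delta}}\ge c\,|t|\,M^{2(1-\delta)}
 \qquad\text{for all }M\ge2,\ t\in\mathbb R .
\end{equation}
Neither \(H\) nor the constants \(c,C>0\) depend on \(M\) or \(t\). In particular,
if \(t\ne0\), then \(\mathcal B_t\) does not extend to a bounded bilinear map
\(X^s\times X^s\to X^{s-\delta}\).

\item If \(s>\frac32\) and \(t\in\mathbb R\), then \(\mathcal B_t\) has a unique
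bounded bilinear extension \(X^s\times X^s\to X^{s-1}\), which satisfies
\begin{equation}
\label{eq:upper}
 \|\mathcal B_t(H_1,H_2)\|_{X^{s-1}}\le C_s|t|\,\|H_1\|_{X^s}\|H_2\|_{X^s}.
\end{equation}
\end{enumerate}
Hence \(\mathcal B_t\) loses exactly one derivative whenever \(s>\frac32\) and
\(t\ne0\).
\end{theorem}

The second theorem is a complement and plays no role in the proof of the first.

\begin{theorem}[Optimal range]
\label{thm:range}
If \(s\le\frac32\), there is no constant \(C_s\) for which \eqref{eq:upper} holds
for all \(H_1,H_2\in X^\infty\) and all \(t\in(0,1]\).
\end{theorem}

\begin{remark}
Theorem~\ref{thm:range} concerns the bound with the factor \(|t|\). It does not
exclude boundedness of \(\mathcal B_t\) at a fixed time for smaller \(s\).
\end{remark}

\section{A wave interaction and a bilinear estimate}
\label{sec:interactions}

\subsection{Wave interaction}

For a smooth real function \(\varphi\) on \(\mathbb T_x\), define the layering
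\(H\) and the wave \(W_\varphi\) in \(X^\infty\) by
\begin{equation}
\label{eq:inputs}
 H:=\Bigl(0,\ \frac{\sin2\kappa_zz}{\sqrt{g\beta}}\Bigr),
 \qquad
 W_\varphi:=\varphi(x)\Bigl(\frac{\cos\kappa_zz}{\sqrt\gamma},\
                            \frac{\sin\kappa_zz}{\sqrt{g\beta}}\Bigr).
\end{equation}
Equivalently, \(Z[H]=i\sin2\kappa_zz\) and \(Z[W_\varphi]=\varphi(x)e^{i\kappa_zz}\).

\begin{proposition}
\label{prop:identity}
For every \(t\in\mathbb R\),
\begin{equation}
\label{eq:identity}
 \bigl(\Pi_1Z[\mathcal B_t(H,W_\varphi)]\bigr)(x)
 =-\frac{t}{2\sqrt\gamma}\,\varphi'(x+c_0t).
\end{equation}
Consequently, for every \(r\in\mathbb R\),
\begin{equation}
\label{eq:loss}
 \|\mathcal B_t(H,W_\varphi)\|_{X^r}
 \ge\frac{|t|}{2\sqrt\gamma}\,\|\partial_xW_\varphi\|_{X^r}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:translation}, we have \(e^{\tau\mathcal L}H=H\) and
\(e^{\tau\mathcal L}W_\varphi=W_{\varphi_\tau}\), where
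\(\varphi_\tau(x):=\varphi(x+c_0\tau)\). Since \(H\) has zero velocity,
\(\mathcal N_2(H,\cdot)=0\). Since \(\partial_xH=0\), formula \eqref{eq:Z} gives
for the other term
\[
 Z[\mathcal N_2(W_{\varphi_\tau},H)]
 =\mathcal P\Bigl[\frac{\varphi_\tau'\sin\kappa_zz}{\kappa_z\sqrt\gamma}
   \cdot2i\kappa_z\cos2\kappa_zz\Bigr]
 =\frac{i\varphi_\tau'}{\sqrt\gamma}\,(\sin3\kappa_zz-\sin\kappa_zz).
\]
The coefficient of \(e^{i\kappa_zz}\) is \(-\varphi_\tau'/(2\sqrt\gamma)\). The
propagator \(e^{(t-\tau)\mathcal L}\) translates it by \(c_0(t-\tau)\), producing
\(-\varphi_t'/(2\sqrt\gamma)\). This does not depend on \(\tau\), so integration
yields \eqref{eq:identity}. To obtain \eqref{eq:loss}, use
Lemma~\ref{lem:linear} and discard all vertical modes of
\(Z[\mathcal B_t(H,W_\varphi)]\) except \(m=1\).
\end{proof}

\begin{remark}
The right-hand side of \eqref{eq:identity} is the derivative at \(\varepsilon=0\)
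of \(\varphi\bigl(x+(c_0-\frac{\varepsilon}{2\sqrt\gamma})t\bigr)\). One may
therefore read the identity as follows: the layering \(\varepsilon H\) changes
the speed of the wave, and differentiating a travelling wave with respect to its
speed costs one derivative.
\end{remark}

\subsection{Bilinear estimate}

\begin{proposition}
\label{prop:bilinear}
If \(s>\frac32\), then all smooth complex \(f,h\) with zero vertical mean satisfy
\[
 \|b(f,h)\|_{H^{s-1}}\lesssim\|f\|_{H^s}\|h\|_{H^s}.
\]
\end{proposition}

\begin{proof}
Let \(r:=s-1>\frac12\). For \(k=(n,m)\), the sums below run over
\(k_j=(n_j,m_j)\) with \(k_1+k_2=k\) and \(m_1\ne0\). By the definition of \(b\),
\[
 \widehat{b(f,h)}(k)
 =\sum\frac{i\det(\xi_{k_1},\xi_{k_2})}{\kappa_zm_1}\,
   \widehat f(k_1)\widehat h(k_2).
\]
The determinant has modulus at most
\(\langle\xi_{k_1}\rangle\langle\xi_{k_2}\rangle\), so Cauchy--Schwarz gives
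\begin{equation}
\label{eq:CS}
 \langle\xi_k\rangle^{2r}|\widehat{b(f,h)}(k)|^2
 \le\frac{S(k)}{\kappa_z^2}\sum
 \langle\xi_{k_1}\rangle^{2s}|\widehat f(k_1)|^2\,
 \langle\xi_{k_2}\rangle^{2s}|\widehat h(k_2)|^2,
\end{equation}
where
\[
 S(k):=\sum\frac{\langle\xi_k\rangle^{2r}}
 {m_1^2\,\langle\xi_{k_1}\rangle^{2r}\langle\xi_{k_2}\rangle^{2r}} .
\]
Using \(\langle\xi_k\rangle^{2r}\le
4^r\bigl(\langle\xi_{k_1}\rangle^{2r}+\langle\xi_{k_2}\rangle^{2r}\bigr)\) and
\(\langle\xi_{k_j}\rangle\ge\langle\kappa_xn_j\rangle\), we find
\[
 S(k)\le4^r\sum_{m_1\ne0}\frac1{m_1^2}\sum_{n_1\in\mathbb Z}
 \Bigl(\langle\kappa_xn_1\rangle^{-2r}+\langle\kappa_x(n-n_1)\rangle^{-2r}\Bigr).
\]
The right-hand side is independent of \(k\), and it is finite because \(2r>1\).
Summing \eqref{eq:CS} over \(k\) completes the proof.
\end{proof}

\section{Proofs and refinements of the main results}
\label{sec:proofs}

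\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:range}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Take \(H\) from \eqref{eq:inputs}. For an integer \(q\ge1\), let
\(\varphi(x):=A\cos(q\kappa_xx)\), with \(A>0\) chosen so that
\(\|W_\varphi\|_{X^s}=1\). The only frequencies of \(Z[W_\varphi]\) are
\((\pm q,1)\). They have the same weight
\(\langle\xi_{(q,1)}\rangle\le q\langle\xi_{(1,1)}\rangle\), so \eqref{eq:loss}
becomes
\begin{equation}
\label{eq:q}
 \|\mathcal B_t(H,W_\varphi)\|_{X^{s-\delta}}
 \ge\frac{|t|}{2\sqrt\gamma}\,\frac{\kappa_xq}{\langle\xi_{(q,1)}\rangle^{\delta}}
 \ge c\,|t|\,q^{1-\delta}.
\end{equation}
Choosing \(q=M^2\) and \(G_M:=W_\varphi\) proves \eqref{eq:lower}. For \(t\ne0\),
the right-hand side is unbounded in \(M\), which rules out a bounded extension.

(ii) The projection \(\mathcal P\) has norm one on \(H^{s-1}\). Hence
\eqref{eq:Z} and Proposition~\ref{prop:bilinear} give
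\(\|\mathcal N_2(U_1,U_2)\|_{X^{s-1}}\lesssim\|U_1\|_{X^s}\|U_2\|_{X^s}\). The
linear flow preserves the norms of \(X^s\) and \(X^{s-1}\). The integrand in
\eqref{eq:B} therefore has \(X^{s-1}\) norm at most
\(C_s\|H_1\|_{X^s}\|H_2\|_{X^s}\). Integration gives \eqref{eq:upper} on
\(X^\infty\times X^\infty\), and density gives the unique extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Suppose that such a constant exists. Let \(\psi,\chi\) be real trigonometric
polynomials on \(\mathbb T_x\), let \(J\ge2\) be an integer, and take
\[
 H_1:=(\psi(x)\cos\kappa_zz,\ 0),\qquad H_2:=(0,\ \chi(x)\cos J\kappa_zz).
\]
Then \(\mathcal N_2(H_2,H_1)=0\), and
\[
 \mathcal N_2(H_1,H_2)
 =\bigl(0,\ -J\psi'\chi\sin\kappa_zz\,\sin J\kappa_zz
            -\psi\chi'\cos\kappa_zz\,\cos J\kappa_zz\bigr).
\]
The integrand in \eqref{eq:B} is continuous in \((t,\tau)\) and takes values in a
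fixed finite-dimensional space. Dividing \eqref{eq:upper} by \(t\) and letting
\(t\downarrow0\), we obtain
\[
 \|\mathcal N_2(H_1,H_2)\|_{X^{s-1}}\le C_s\|H_1\|_{X^s}\|H_2\|_{X^s}.
\]
Now fix \(\psi,\chi\) and let \(J\to\infty\). All frequencies of \(H_2\) and
\(\mathcal N_2(H_1,H_2)\) satisfy \(\langle\xi_k\rangle=\kappa_zJ+O(1)\), so
\begin{align*}
 (\kappa_zJ)^{-s}\|\mathcal N_2(H_1,H_2)\|_{X^{s-1}}
 &\longrightarrow\kappa_z^{-1}(g\beta L_z/4)^{1/2}\|\psi'\chi\|_{L^2(\mathbb T_x)},\\
 (\kappa_zJ)^{-s}\|H_2\|_{X^s}
 &\longrightarrow(g\beta L_z/2)^{1/2}\|\chi\|_{L^2(\mathbb T_x)}.
\end{align*}
Thus \(\|\psi'\chi\|_{L^2}\lesssim\|H_1\|_{X^s}\|\chi\|_{L^2}\). By density this
holds for all real \(\chi\in L^2(\mathbb T_x)\), and hence
\(\|\psi'\|_{L^\infty}\lesssim\|H_1\|_{X^s}\). For
\(\psi=\sum_{n=1}^Rn^{-2}\sin(n\kappa_xx)\), evaluation at \(x=0\) gives
\[
 \sum_{n=1}^R\frac1n
 \lesssim\Bigl(\sum_{n=1}^Rn^{2s-4}\Bigr)^{1/2}
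 \le\Bigl(\sum_{n=1}^R\frac1n\Bigr)^{1/2},
\]
since \(s\le\frac32\). This is false for large \(R\).
\end{proof}

\subsection{Anisotropic and dyadic bounds}

The same pair of inputs yields two refinements due to Luo and Du
\cite[Corollary~4.3 and Proposition~4.1]{LD}. For the first, let \(X^{s_x,s_z}\)
be defined like \(X^s\), with the weight \(\langle\xi_k\rangle^s\) replaced by
\(\langle\kappa_xn\rangle^{s_x}\langle\kappa_zm\rangle^{s_z}\).

\begin{corollary}
For \(s_x,s_z,r_z\in\mathbb R\), \(0\le\delta<1\), and \(t\ne0\), the operator
\(\mathcal B_t\) is unbounded from \(X^{s_x,s_z}\times X^{s_x,s_z}\) to
\(X^{s_x-\delta,r_z}\).
\end{corollary}

\begin{proof}
The norm identities in Lemma~\ref{lem:linear} use only that the weight is even,
so \eqref{eq:loss} also holds in \(X^{s_x-\delta,r_z}\). For
\(\varphi=\cos(q\kappa_xx)\),
\[
 \frac{\|\partial_xW_\varphi\|_{X^{s_x-\delta,r_z}}}{\|W_\varphi\|_{X^{s_x,s_z}}}
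 =\kappa_xq\,\langle\kappa_xq\rangle^{-\delta}\langle\kappa_z\rangle^{r_z-s_z}
 \longrightarrow\infty\qquad\text{as }q\to\infty.\qedhere
\]
\end{proof}

For the second, fix \(\rho:[0,\infty)\to[0,1]\) supported in \((\frac12,2)\) and
equal to one on \([\frac78,\frac98]\). Let \(\mathcal P_j\) be the Fourier
multiplier with symbol \(\rho(2^{-j}|\xi_k|)\). It preserves real-valuedness and
commutes with \(Z\).

\begin{corollary}
Let \(0\le\delta\le1\), and let \(j\) be sufficiently large. The norm of the map
\[
 X^s\times X^s\ni(H_1,H_2)\longmapsto
 \mathcal P_j\mathcal B_t(H_1,\mathcal P_jH_2)\in X^{s-\delta}
\]
is at least \(c|t|2^{j(1-\delta)}\) for every \(s\in\mathbb R\), and this bound is
obtained with the fixed first input \(H\). For \(s>\frac32\), the norm is also at
most \(C|t|2^{j(1-\delta)}\).
\end{corollary}

\begin{proof}
The numbers \(|\xi_{(q,1)}|\) increase to infinity with gaps at most \(\kappa_x\).
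For large \(j\), one of them lies in \([\frac78 2^j,\frac98 2^j]\), and then
\(q\simeq2^j\). The symbol of \(\mathcal P_j\) equals one at the frequencies of
the corresponding wave \(W_\varphi\) and at those retained in \eqref{eq:loss}.
Hence \eqref{eq:q}, which is also valid for \(\delta=1\), persists after
localization. The upper bound follows from \eqref{eq:upper} and
\(\|\mathcal P_jF\|_{X^{s-\delta}}\lesssim2^{j(1-\delta)}\|F\|_{X^{s-1}}\).
\end{proof}

\end{document}
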